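\documentclass[11pt]{article}

\usepackage[a4paper,top=3cm,bottom=3cm,left=2cm,right=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{plan}{Plan of the paper}
\newtheorem*{notation}{Notation}
\newtheorem*{note}{Note}
\newtheorem*{rw}{Related works}

\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathrm{D}^b}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\mf}{mf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\id}{id}

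\title{\textbf{Fourier-Mukai partners for cubic fourfolds\\ without rational points}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct pairs of smooth cubic fourfolds with equivalent K3 categories, one of which is unirational over the base field, while the other has no point of degree prime to $3$. Such pairs exist over every number field, every $p$-adic field and every complex function field of dimension at least two, and we give equations over $\Q$. Thus the K3 category determines neither the existence of a rational point, nor the index, nor the stable birational type of a cubic fourfold. The equivalences come from an involution of a product of two $3$-isogenous elliptic curves.
\end{abstract}

\section{Introduction}

Let $Y\subset\p^5_k$ be a smooth cubic fourfold over a field $k$ of characteristic zero. Following Kuznetsov \cite{Kuz}, we write
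$$\D(Y)=\langle \A_Y,\OO_Y,\OO_Y(1),\OO_Y(2)\rangle$$
and we call $\A_Y$ the K3 category of $Y$. Two cubic fourfolds $Y$ and $Y'$ are \textbf{Fourier-Mukai partners} over $k$ if there is an equivalence $\A_Y\xrightarrow{\sim}\A_{Y'}$ such that the induced functor $\D(Y)\to\A_Y\to\A_{Y'}\to\D(Y')$ is given by a kernel in $\D(Y\times_k Y')$.

Over $\C$, a cubic fourfold has finitely many Fourier-Mukai partners (see \cite{Huy}, Theorem 1.1). Pertusi showed in \cite{Per} that their number can be arbitrarily large, as a step towards the question whether Fourier-Mukai partners are birational. A positive answer was conjectured by Huybrechts. It holds for the very general cubic fourfolds of discriminant $20$ and $44$ (see \cite{FL} and \cite{BM}), but Baji has recently found counterexamples (see \cite{KM}, Section 3). Similarly, according to \cite{OAI}, a cubic fourfold can be irrational although $\A_Y$ is the derived category of a K3 surface.

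This leaves the problem of deciding which coarser birational invariants of $Y$ are determined by $\A_Y$. The first candidate is the stable birational type. Over a field which is not algebraically closed there are much weaker ones: the existence of a rational point, and the \emph{index}, i.e.\ the greatest common divisor of the degrees of the closed points. There is evidence that they could be preserved:
\begin{itemize}
\item (see \cite{FV}) over any field, Fourier-Mukai partners have isomorphic Chow motives with rational coefficients;
\item (see \cite{FV} and \cite{AP}) over a finite field, they have the same number of points;
\item (see \cite{HT}) derived equivalent K3 surfaces have the same index.
\end{itemize}

Our main result is that none of these three invariants is determined by the K3 category.

\begin{thm}
\label{thm_main}
Let $k$ be a field of characteristic zero with a discrete valuation whose residue field has a separable extension of degree $3$. Then there are smooth cubic fourfolds $Y,Y'\subset\p^5_k$, which are Fourier-Mukai partners over $k$, such that $Y$ is unirational over $k$ and every closed point of $Y'$ has degree divisible by $3$. In particular, there is no rational map from $Y$ to $Y'$, and they are not stably birational over $k$.
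\end{thm}

The hypothesis holds for number fields, and more generally for finitely generated fields of characteristic zero. It also holds for $p$-adic fields and for function fields of complex varieties of dimension at least two. The remaining local fields of characteristic zero and complex function fields are $\mathbb{R}$, $\C$ and the function fields of curves, over which every cubic fourfold has a rational point. Over $\Q$ one can take
\begin{equation}
\label{eq_Q}
\begin{aligned}
Y:&\quad 9x_0^3+x_1^3+x_2^3-6x_0x_1x_2+3(y_0^3+7y_1^3+49y_2^3)=0,\\
Y':&\quad 9x_0^3+7x_1^3+49x_2^3-42x_0x_1x_2+3(y_0^3+7y_1^3+49y_2^3)=0.
\end{aligned}
\end{equation}
The first cubic contains $(0:1:-1:0:0:0)$, and the second has no $7$-adic point (see Example \ref{ex_Q}).

The Hodge theoretic construction of partners in \cite{Per} does not control the field of definition of the equivalence, which is the essential issue here. We deduce Theorem \ref{thm_main} from a direct construction. For an \'etale $k$-algebra $L$ of degree $3$ and $s\in k$, consider the following cubic forms on the vector space $L$:
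\begin{equation}
\label{eq_forms}
f_L(x):=\Nm_{L/k}(x)+s^3\Tr_{L/k}(x)^3,\qquad g_L(y):=\Nm_{L/k}(y)+s\Tr_{L/k}(y^3).
\end{equation}

\begin{thm}
\label{thm_family}
Let $k$ be a field of characteristic zero, let $L/k$ be a cubic field extension with discriminant $D$, and set $L_0:=k\times k[t]/(t^2-D)$. Let $b,s\in k^{\times}$ with $27s^3\neq -1$. Then
$$Y=\{f_{L_0}(x)+b\,g_L(y)=0\}\subset\p(L_0\oplus L)\quad\text{and}\quad Y'=\{f_{L}(x)+b\,g_L(y)=0\}\subset\p(L\oplus L)$$
are smooth cubic fourfolds and are Fourier-Mukai partners over $k$. Moreover, $Y$ has a $k$-point.
\end{thm}

The idea is as follows. A cubic fourfold $f(x)+b\,g(y)=0$ determines two plane cubics $C_f$ and $C_g$. We show that its K3 category can be recovered from the surface $C_f\times C_g$, the \emph{difference} of the two polarizations, and a scalar (see Theorem \ref{thm_criterion} for the precise statement). Since this difference is indefinite, it does not determine the decomposition of the surface as a product. When the two curves are $3$-isogenous, a second decomposition is provided by the unit $2+\sqrt3$. It turns the product of a curve with a rational point and a nontrivial torsor into a product of two torsors, both of which can be nontrivial.

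Our last result shows that this phenomenon cannot occur if the K3 category is the derived category of a K3 surface over $k$.

\begin{prop}
\label{prop_index}
Let $Y$ be a smooth cubic fourfold over a field $k$ of characteristic zero. If $\A_Y$ contains an object $E$ with $\chi(E,E)\equiv 2\pmod 3$, then $Y$ has index one. This applies if $\A_Y$ is $k$-linearly equivalent to $\D(X)$ for a K3 surface $X$ over $k$.
\end{prop}

\begin{rw}
Whether the existence of a rational point is a derived invariant is a question of Esnault. Negative answers were given in \cite{ADPZ} for twisted K3 surfaces, and in \cite{AAFH} for torsors under abelian varieties and for hyperk\"ahler fourfolds. An equivariant form of Kuznetsov's rationality conjecture is disproved in \cite{BBT}. Over $\C$, the description of $\D(C_f\times C_g)$ as an equivariant category of the K3 category of $f+g=0$ follows from the work of Ballard, Favero and Katzarkov \cite{BFK2}, \cite{BFK3}, and it is studied geometrically in \cite{Lim} and \cite{Hu}. Lemma \ref{lemma_TS} is a version of this fact which keeps track of the base field. Lemma \ref{lemma_morita} is an instance of the theory of separable monads in \cite{Bal} and \cite{El}.
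\end{rw}

\begin{plan}
Section 2 collects what we need on kernels and matrix factorizations. In Section 3 we prove a criterion for two sums of ternary cubics to be Fourier-Mukai partners. In Section 4.1 we define the involution to which the criterion is applied. Theorem \ref{thm_family}, Theorem \ref{thm_main} and Proposition \ref{prop_index} are proved in Sections 4.2, 4.3 and 4.4.
\end{plan}

\begin{notation}
The field $k$ always has characteristic zero, and categories and functors are $k$-linear. A cubic form is called smooth if the projective hypersurface it defines is smooth. A set of objects \emph{split-generates} the smallest thick subcategory containing it.
\end{notation}

\begin{note}
The cubic fourfolds of Theorem \ref{thm_family} become isomorphic over $L$. We do not decide whether Fourier-Mukai partners over $\C$ are stably birational.
\end{note}

\section{Recollection of results on kernels and matrix factorizations}

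In this section we fix our conventions and state the known results used in the proofs.

\subsection{Kernels and their algebras}

Let $Z$ and $W$ be smooth projective varieties over $k$. We denote by $\Phi_P:\D(Z)\to\D(W)$ the functor with kernel $P\in\D(Z\times W)$. The convolution of kernels, and of morphisms of kernels, is denoted by $\star$, so that $\Phi_{Q\star P}\cong\Phi_Q\Phi_P$. Every kernel $P$ has a right adjoint kernel $P^R$, with unit $\OO_{\Delta}\to P^R\star P$ and counit $P\star P^R\to\OO_\Delta$ (see \cite{CW}). Hence
$$T_P:=P^R\star P$$
is an associative unital algebra in the monoidal category $(\D(Z\times Z),\star)$. The counit makes $P$ a right $T_P$-module and $P^R$ a left $T_P$-module.

By \cite{To}, Section 8, kernels can be identified with bimodules over the dg enhancements of $\D(Z)$ and $\D(W)$. In particular, a dg functor $\Pi$ between the enhancements has a kernel $P$. The algebra $T_P$ then corresponds to the bimodule $(E,F)\mapsto\Hom(\Pi E,\Pi F)$, with the product given by composition. Here an enhancement may be replaced by any Morita equivalent dg category.

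An algebra $T$ in $\D(Z\times Z)$ with product $\mu$ is \emph{separable} if there is a morphism $e:\OO_\Delta\to T\star T$ such that $\mu\circ e$ is the unit and
\begin{equation}
\label{eq_sep}
(\mu\star\id_T)\circ(\id_T\star e)=(\id_T\star\mu)\circ(e\star\id_T):\ T\to T\star T.
\end{equation}

\subsection{Graded matrix factorizations}

Let $f\in k[x_0,\dots,x_{n-1}]$ be a smooth cubic form. We give the ring $k[x][\beta^{\pm1}]$ a cohomological and an internal grading, where $x_i$ has bidegree $(0,1)$ and $\beta$ has bidegree $(2,-3)$. A \emph{graded matrix factorization} of $f$ is a finitely generated free bigraded module $M$ over this ring, with an endomorphism $d$ of bidegree $(1,0)$ such that $d^2=\beta f$.

The module homomorphisms between two factorizations form a complex
$$\HOM(M,M')=\bigoplus_{i\in\Z}\HOM(M,M')_i$$
over $k[\beta^{\pm1}]$, where $i$ is the internal degree. The dg category $\mf(f)$ has morphism complexes $\HOM(M,M')_0$. It has an autoequivalence $(1)$, the shift of the internal grading, with $\Hom(M,M'(i))=\HOM(M,M')_i$.

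\begin{thm}[\cite{Or}, Theorem 3.11; \cite{BFK1}, Proposition 5.8]
\label{thm_orlov}
Let $Z\subset\p^{n-1}_k$ be the hypersurface defined by $f$.
\begin{enumerate}
\item If $n=6$, then $\mf(f)$ is quasi-equivalent to the dg enhancement of $\A_Z$.
\item If $n=3$, then $\mf(f)$ is quasi-equivalent to the dg enhancement of $\D(Z)$, in such a way that $(1)$ corresponds to $\mathsf{T}_{\OO}\circ(-\otimes\OO_Z(1))$. Here $\mathsf{T}_\OO$ is the spherical twist along $\OO_Z$.
\end{enumerate}
\end{thm}

See also \cite{BFK2} for the dg formulation and \cite{Gal}, Section 1.4, for (2). Orlov's functors are obtained from the truncations $E\mapsto\bigoplus_{j\geq j_0}R\Gamma(Z,E(j))$, viewed in the graded singularity category of $B:=k[x]/(f)$. They are therefore defined over $k$, and they commute with extensions of the base field and with linear changes of variables.

The statement on $(1)$ can be checked over $\bar k$. Indeed, it says that the kernel of $(1)$ is the shift of a given line bundle (see Lemma \ref{lemma_R}), and two line bundles on $Z\times Z$ which are isomorphic over $\bar k$ are isomorphic over $k$.

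\begin{rmk}
\label{rmk_gen}
An expression $f=\sum x_if_i$ defines a Koszul factorization $K_f$. Up to a shift and a twist, it corresponds to the module $k$ in the singularity category of $B$. Since $Z$ is smooth, the sheaves $\OO_Z(j)$ split-generate $\D(Z)$. Hence the modules $B(j)$ and $k(j)$ split-generate the bounded derived category of finitely generated graded $B$-modules. The $B(j)$ vanish in the singularity category, so the objects $K_f(j)$, $j\in\Z$, split-generate $\mf(f)$.
\end{rmk}

\section{Construction of the equivalences}

Let $f(x_0,x_1,x_2)$ and $g(y_0,y_1,y_2)$ be smooth cubic forms over $k$, defining plane curves $C_f$ and $C_g$. For $b\in k^\times$, the cubic fourfold
$$Y(f,g,b):=\{f(x)+b\,g(y)=0\}\subset\p^5_k$$
is smooth by the Jacobian criterion. In this section we recover its K3 category from data on the surface $S:=C_f\times C_g$.

\subsection{Some preliminary lemmas}

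We set $\Lambda:=\OO_{C_f}(1)\boxtimes\OO_{C_g}(-1)$. Let $\Delta_f$ and $\Delta_g$ be the divisors in $S\times S$ which are the preimages of the diagonals of $C_f$ and $C_g$, and let $p_1:S\times S\to S$ be the projection to the source.

By Theorem \ref{thm_orlov}(2), the dg category $\mathcal{C}:=\mf(f)\otimes_k\mf(g)$ is Morita equivalent to the enhancement of $\D(S)$. In the second factor we compose the equivalence of Theorem \ref{thm_orlov} with the twist by $\OO(1)$, so that on $C_g$ the functor $(1)$ corresponds to $(-\otimes\OO(1))\circ\mathsf{T}_\OO$. Let $R\in\D(S\times S)$ be the kernel of the autoequivalence $(M,N)\mapsto(M(1),N(-1))$ of $\mathcal{C}$.

\begin{lemma}
\label{lemma_R}
We have $R\cong\OO_{S\times S}(\Delta_g-\Delta_f)\otimes p_1^*\Lambda\,[1]$.
\end{lemma}
\begin{proof}
On a curve $C$ of genus one, the kernel of $\mathsf{T}_\OO$ is the cone of $\OO_{C\times C}\to\OO_\Delta$, which is $\OO(-\Delta)[1]$. The inverse of $\mathsf{T}_\OO$ is its adjoint, so it has kernel $\OO(\Delta)$. Thus $(1)$ on $C_f$ has kernel $\OO(-\Delta)\otimes p_1^*\OO(1)[1]$. On $C_g$, the functor $(-1)=\mathsf{T}_\OO^{-1}\circ(-\otimes\OO(-1))$ has kernel $\OO(\Delta)\otimes p_1^*\OO(-1)$. The kernel $R$ is the exterior product of these two.
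\end{proof}

For $i\in\Z$, the convolution power $R^i$ corresponds to the bimodule
$$\big((M,N),(M',N')\big)\longmapsto\HOM(M,M')_i\otimes_k\HOM(N,N')_{-i}.$$
Let $\beta_1$ and $\beta_2$ be the variables $\beta$ of the two factors. The element $\beta_1\otimes\beta_2^{-1}$ is closed, central, invertible and of cohomological degree zero. Multiplication by it is an isomorphism
$$\theta:R^3\xrightarrow{\sim}\OO_{\Delta}.$$
For $b\in k^\times$, let
$$T(R,b\theta):=\OO_\Delta\oplus R\oplus R^2$$
be the algebra with the following product. On $R^i\star R^j$ it is the identification with $R^{i+j}$, followed by $b\theta$ if $i+j=3$, and by $b\theta\star\id_R$ if $i+j=4$. This algebra depends only on the isomorphism class of the pair $(R,b\theta)$ in $\D(S\times S)$.

\begin{lemma}
\label{lemma_TS}
Let $Y=Y(f,g,b)$. There is a kernel $P\in\D(S\times Y)$ such that the image of $\Phi_P$ split-generates $\A_Y$ and $T_P\cong T(R,b\theta)$ as algebras. Moreover, this algebra is separable.
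\end{lemma}
\begin{proof}
For $(M,N)\in\mathcal{C}$ we set
$$\Pi(M,N):=(M\otimes_kN)/(\beta_2-b\beta_1),$$
with the total gradings and with $d=d_M\otimes1+1\otimes d_N$. Then $d^2=\beta_1f+\beta_2g=\beta_1(f+bg)$, so we obtain a dg functor $\Pi:\mathcal{C}\to\mf(f+bg)$. Let $P$ be the kernel of its composition with the embedding of $\mf(f+bg)$ in $\D(Y)$ given by Theorem \ref{thm_orlov}(1). Since $\Pi(K_f(j),K_g)\cong K_{f+bg}(j)$, the image of $\Phi_P$ split-generates $\A_Y$ by Remark \ref{rmk_gen}.

The modules being free of finite rank, we have
$$\HOM(\Pi(M,N),\Pi(M',N'))=\big(\HOM(M,M')\otimes_k\HOM(N,N')\big)/(\beta_2-b\beta_1),$$
compatibly with composition. The part of internal degree zero is the quotient of $\bigoplus_{i\in\Z}R^i$ by the relation $b\,\beta_1\beta_2^{-1}=1$. This quotient is $T(R,b\theta)$, which proves the statement on $T_P$.

Finally, write $T(R,b\theta)=\bigoplus_{i\in\Z/3}T_i$. All the products $\mu_{i,j}:T_i\star T_j\to T_{i+j}$ are isomorphisms, and we set
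$$e:=\frac13\sum_{i\in\Z/3}\mu_{i,-i}^{-1}.$$
Then $\mu\circ e$ is the unit. By associativity, both sides of \eqref{eq_sep} restrict on $T_j$ to $\frac13\sum_{i+i'=j}\mu_{i,i'}^{-1}$.
\end{proof}

The next lemma says that a separable algebra determines the category from which it arises.

\begin{lemma}
\label{lemma_morita}
Let $Z,Y,Y'$ be smooth projective varieties over $k$, and let $P\in\D(Z\times Y)$ and $P'\in\D(Z\times Y')$. Let $\mathcal{B}$ and $\mathcal{B}'$ be the subcategories split-generated by the images of $\Phi_P$ and $\Phi_{P'}$. If $T_P$ and $T_{P'}$ are isomorphic separable algebras, then there is $Q\in\D(Y\times Y')$ such that $\Phi_Q$ restricts to an equivalence $\mathcal{B}\xrightarrow{\sim}\mathcal{B}'$.
\end{lemma}
\begin{proof}
We identify the two algebras and call them $T$. Let
$$a:P\star T\to P,\qquad a':P'\star T\to P',\qquad l:T\star P^R\to P^R$$
be the module structures. Consider the endomorphism
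$$\varepsilon:\ P'\star P^R\xrightarrow{\ \id\star e\star\id\ }P'\star T\star T\star P^R\xrightarrow{\ a'\star l\ }P'\star P^R.$$
It is idempotent, by \eqref{eq_sep} and the fact that $\mu\circ e$ is the unit. As $\D(Y\times Y')$ is idempotent complete, $\varepsilon$ is the projector onto a direct summand $Q$ of $P'\star P^R$.

We compute $Q\star P$. Set $j:=(a'\star\id_T)\circ(\id_{P'}\star e):P'\to P'\star T$. Then $a'\circ j=\id_{P'}$. Since $l\star\id_P=\mu$, condition \eqref{eq_sep} shows that the endomorphism $\varepsilon\star\id_P$ of $P'\star T$ equals $j\circ a'$. Hence the composition
$$Q\star P\longrightarrow P'\star P^R\star P=P'\star T\xrightarrow{\ a'\ }P'$$
is an isomorphism. Both arrows are morphisms of right $T$-modules, so $Q\star P\cong P'$ as right $T$-modules.

Now let $E,F\in\D(Z)$. By adjunction, the maps $m\mapsto a_F\circ\Phi_P(m)$ and $m\mapsto a'_F\circ\Phi_{P'}(m)$ are bijections from $\Hom(E,\Phi_TF)$ to $\Hom(\Phi_PE,\Phi_PF)$ and to $\Hom(\Phi_{P'}E,\Phi_{P'}F)$. Under the isomorphism of modules $Q\star P\cong P'$, the functor $\Phi_Q$ sends $a_F\circ\Phi_P(m)$ to $a'_F\circ\Phi_{P'}(m)$. Thus $\Phi_Q$ is fully faithful on the image of $\Phi_P$, and hence on $\mathcal{B}$.

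The essential image $\Phi_Q(\mathcal{B})$ lies in $\mathcal{B}'$ and contains the image of $\Phi_{P'}$. It is triangulated and idempotent complete, hence thick. So it is equal to $\mathcal{B}'$.
\end{proof}

\subsection{A criterion for Fourier-Mukai partners}

Let $(f',g')$ be a second pair of smooth ternary cubic forms, with associated data $S',\Lambda',R',\theta'$. We say that an isomorphism of $k$-varieties $\iota:S\to S'$ is \emph{admissible} if
\begin{equation}\tag{\textbf{a}}
\label{eq_adm}
\iota^*\Lambda'\cong\Lambda\qquad\text{and}\qquad(\iota\times\iota)^*\OO(\Delta_{f'}-\Delta_{g'})\cong\OO(\Delta_f-\Delta_g).
\end{equation}
We do not ask that $\iota$ preserve the product decompositions. Condition \eqref{eq_adm} can be checked over $\bar k$.

If $\iota$ is admissible, then Lemma \ref{lemma_R} gives an isomorphism $(\iota\times\iota)^*R'\cong R$. Using it, we regard $\theta$ and $\theta'$ as nonzero elements of $\Hom(R^3,\OO_\Delta)\cong k$, so that $\theta=c\,\theta'$ for some $c\in k^\times$. The isomorphism is unique up to a scalar, and rescaling it multiplies $c$ by a cube. We obtain a class
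$$c(\iota)\in k^\times/k^{\times3}.$$
It has the following properties:
\begin{enumerate}
\item[(i)] $c(\iota_2\circ\iota_1)=c(\iota_2)\,c(\iota_1)$;
\item[(ii)] the formation of $c(\iota)$ commutes with extensions of $k$;
\item[(iii)] if $\delta_1,\delta_2$ are linear isomorphisms with $f'\circ\delta_1=f$ and $g'\circ\delta_2=g$, then $\delta_1\times\delta_2$ is admissible and $c(\delta_1\times\delta_2)=1$.
\end{enumerate}
Property (i) follows from the definition. Properties (ii) and (iii) hold because base change and linear substitutions commute with $(1)$, with multiplication by $\beta$, and with Orlov's functors.

\begin{thm}
\label{thm_criterion}
Let $\iota:C_f\times C_g\to C_{f'}\times C_{g'}$ be an admissible isomorphism and let $c\in k^\times$ represent $c(\iota)$. Then, for every $b\in k^\times$, the cubic fourfolds $Y(f,g,b)$ and $Y(f',g',cb)$ are Fourier-Mukai partners over $k$.
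\end{thm}
\begin{proof}
Call the two cubics $Y$ and $Y'$, and identify $S$ with $S'$ by $\iota$. We can choose the isomorphism $R\cong R'$ so that $\theta=c\,\theta'$. Then $T(R,b\theta)\cong T(R',cb\,\theta')$. By Lemma \ref{lemma_TS} and Lemma \ref{lemma_morita}, there is a kernel $Q\in\D(Y\times Y')$ such that $\Phi_Q$ restricts to an equivalence $\A_Y\xrightarrow{\sim}\A_{Y'}$. The projection $\D(Y)\to\A_Y$ is a composition of mutations through line bundles, so it is also given by a kernel. Therefore its composition with $\Phi_Q$ is given by a kernel.
\end{proof}

\section{Construction of the examples}

In Sections 4.1 and 4.2 we fix $s\in k^\times$ with $27s^3\neq-1$. We first construct an admissible involution for the split algebra $k^3$, and then we twist it by the cubic extension.

\subsection{An involution on a product of elliptic curves}

For the algebra $k^3$, the forms \eqref{eq_forms} are
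$$f=x_0x_1x_2+s^3(x_0+x_1+x_2)^3,\qquad g=y_0y_1y_2+s(y_0^3+y_1^3+y_2^3).$$
We set $E_1:=C_f$ and $E_2:=C_g$. The symmetric group $\mathfrak{S}_3$ acts on both curves by permuting the coordinates. Let $\sigma$ be the transposition of the last two coordinates, and let $\tau$ be a $3$-cycle.

\begin{lemma}
\label{lemma_curves}
The curves $E_1$ and $E_2$ are smooth, and $o:=(0:1:-1)$ is a flex of both. Taking $o$ as the origin, we have:
\begin{enumerate}
\item the map $\varphi(y_0:y_1:y_2):=(y_0^3:y_1^3:y_2^3)$ is an isogeny $E_2\to E_1$ of degree $3$;
\item $\sigma$ acts on both curves as $-1$;
\item $\tau$ acts on $E_i$ as the translation by a point $e_i$ of order $3$, and $\varphi(e_2)=e_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
At a singular point of $E_2$ we would have $y_0y_1y_2=-3sy_i^3$ for all $i$. Then no $y_i$ vanishes, and the product of the three equations gives $27s^3=-1$. At a singular point of $E_1$ we would have
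$$x_0x_1=x_0x_2=x_1x_2=-3s^3(x_0+x_1+x_2)^2.$$
If $x_0+x_1+x_2=0$, this forces all the coordinates to vanish. Otherwise $x_0=x_1=x_2$, and again $27s^3=-1$. So both curves are smooth.

The restriction of $f$ to the line $x_0=0$ is $s^3(x_1+x_2)^3$. The restriction of $g$ to the line $y_0=3s(y_1+y_2)$ is $s(1+27s^3)(y_1+y_2)^3$. Hence $o$ is a flex of both curves.

The polynomial $f(y_0^3,y_1^3,y_2^3)=(y_0y_1y_2)^3+s^3(y_0^3+y_1^3+y_2^3)^3$ is divisible by $g$. Thus $\varphi$ maps $E_2$ to $E_1$. It satisfies $\varphi(o)=o$ and $\varphi^*\OO(1)\cong\OO(3)$, which gives (1). Item (2) holds because $\sigma$ is a nontrivial involution fixing $o$.

The fixed points of $\tau$ in $\p^2$ are $(1:\zeta:\zeta^2)$ with $\zeta^3=1$. There $g$ takes the value $1+3s$, and $f$ takes the value $1+27s^3$ or $1$. All these values are nonzero. So $\tau$ acts on the two curves without fixed points, hence by translations. Since $\varphi$ commutes with $\tau$, we get (3).
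\end{proof}

Let $\hat\varphi:E_1\to E_2$ be the dual isogeny. We define an endomorphism of $E_1\times E_2$ by
$$\iota_0(p,q):=\big(2p+\varphi(q),\,-\hat\varphi(p)-2q\big).$$
For $\gamma\in\mathfrak{S}_3$, let $\bar\gamma\in\{1,\sigma\}$ be the element with the same sign as $\gamma$.

\begin{prop}
\label{prop_inv}
The map $\iota_0$ is an admissible involution with $c(\iota_0)=1$. Moreover,
\begin{equation}
\label{eq_equiv}
\iota_0\circ(\bar\gamma\times\gamma)=(\gamma\times\gamma)\circ\iota_0\qquad\text{for all }\gamma\in\mathfrak{S}_3.
\end{equation}
\end{prop}
\begin{proof}
From $\varphi\hat\varphi=3$ and $\hat\varphi\varphi=3$ we get $\iota_0^2=\id$.

Set $N_i:=\OO_{E_i}(o)$ and $\vartheta:=N_1\boxtimes N_2^{-1}$. Since $o$ is a flex, $\Lambda\cong\vartheta^{3}$. The line bundle $\OO(\Delta_f-\Delta_g)$ is the pullback of $\vartheta$ by the difference map of $E_1\times E_2$. As $\iota_0$ is a group automorphism, condition \eqref{eq_adm} will follow from $\iota_0^*\vartheta\cong\vartheta$.

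Let $m$ denote the addition, and let $\mathcal{P}_i:=m^*N_i\otimes(N_i^{-1}\boxtimes N_i^{-1})$ be the Poincar\'e bundle on $E_i\times E_i$. It is additive in each variable. By the definition of the dual isogeny, we have
$$(\id\times\varphi)^*\mathcal{P}_1\cong(\hat\varphi\times\id)^*\mathcal{P}_2=:\mathcal{P}$$
on $E_1\times E_2$. The bundles $N_i$ are symmetric, so $[2]^*N_i\cong N_i^4$. The points of a subgroup of order $3$ add up to zero, so $\varphi^*N_1\cong N_2^3$ and $\hat\varphi^*N_2\cong N_1^3$. Hence the pullbacks of $N_1$ and $N_2$ by the two components of $\iota_0$ are
$$(N_1^4\boxtimes N_2^3)\otimes\mathcal{P}^2\qquad\text{and}\qquad(N_1^3\boxtimes N_2^4)\otimes\mathcal{P}^2.$$
Their ratio is $\iota_0^*\vartheta$, and it is isomorphic to $\vartheta$. So $\iota_0$ is admissible.

By property (i), we have $c(\iota_0)^2=1$ in a group killed by $3$. Therefore $c(\iota_0)=1$.

It is enough to check \eqref{eq_equiv} for $\sigma$ and $\tau$. For $\sigma$, it says that $\iota_0$ commutes with $-1$. For $\tau$, it says that $\iota_0(o,e_2)=(e_1,e_2)$. This holds because $\varphi(e_2)=e_1$ and $-2e_2=e_2$.
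\end{proof}

\subsection{Proof of Theorem \ref{thm_family}}

Let $\tilde L$ be the Galois closure of $L/k$; it contains $\sqrt D$. The three embeddings of $L$ in $\tilde L$ give an isomorphism of algebras $\delta:L\otimes_k\tilde L\to\tilde L^3$. We also have the isomorphism
$$\delta_0:L_0\otimes_k\tilde L\to\tilde L^3,\qquad(u,v+wt)\mapsto(u,\,v+w\sqrt D,\,v-w\sqrt D).$$
With $f$ and $g$ as in Section 4.1, we have $f_{L_0}=f\circ\delta_0$, $f_L=f\circ\delta$ and $g_L=g\circ\delta$. In particular, these forms are smooth, and so are $Y$ and $Y'$. The element $(0,t)\in L_0$ has norm and trace zero, so $x=(0,t)$, $y=0$ is a $k$-point of $Y$.

Over $\tilde L$, we define
$$\iota:=(\delta\times\delta)^{-1}\circ\iota_0\circ(\delta_0\times\delta):\ C_{f_{L_0}}\times C_{g_L}\longrightarrow C_{f_L}\times C_{g_L}.$$
An element of $\mathrm{Gal}(\tilde L/k)$ transforms $\delta$ into $\gamma\circ\delta$ for some $\gamma\in\mathfrak{S}_3$. It multiplies $\sqrt D$ by the sign of $\gamma$, so it transforms $\delta_0$ into $\bar\gamma\circ\delta_0$. Since $\iota_0$ is defined over $k$, equation \eqref{eq_equiv} shows that $\iota$ is Galois invariant. Thus $\iota$ is defined over $k$.

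The isomorphism $\iota$ is admissible, because it is so over $\tilde L$. Let $c\in k^\times$ represent $c(\iota)$. By Theorem \ref{thm_criterion}, the cubic $Y=Y(f_{L_0},g_L,b)$ is a Fourier-Mukai partner of $Y(f_L,g_L,cb)$.

It remains to remove the constant $c$. By Proposition \ref{prop_inv} and properties (i)--(iii), it is a cube in $\tilde L$. As $[\tilde L:L]\leq2$, it is a cube in $L$, say $c=\lambda^3$. We have $\Nm_{L/k}(\lambda)=c$. This is clear if $\lambda\in k$, and otherwise $t^3-c$ is the minimal polynomial of $\lambda$. Therefore
$$g_L(\lambda y)=\Nm_{L/k}(\lambda)\Nm_{L/k}(y)+s\Tr_{L/k}(c\,y^3)=c\,g_L(y).$$
The $k$-linear substitution $y\mapsto\lambda y$ identifies $Y(f_L,g_L,cb)$ with $Y(f_L,g_L,b)=Y'$. \qed

\subsection{Proof of Theorem \ref{thm_main}}

Let $\mathfrak{o}\subset k$ be the valuation ring, with uniformizer $\pi$ and residue field $\kappa$. Choose a monic cubic polynomial $q\in\mathfrak{o}[t]$ whose reduction $\bar q\in\kappa[t]$ is irreducible, and set $L:=k[t]/(q)$. We apply Theorem \ref{thm_family} with $s=b=\pi$. The cubic $Y$ has a $k$-point, so it is unirational over $k$ by \cite{Kol}, Theorem 1.

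Let $F/k$ be a finite extension of degree prime to $3$. We show that $Y'(F)=\emptyset$. The degree $[F:k]$ is the sum, over the extensions of the valuation to $F$, of the products of the ramification index and the residue degree. So there is an extension $w:F^\times\twoheadrightarrow\Z$, with residue field $\kappa_w$, such that both $w(\pi)$ and $[\kappa_w:\kappa]$ are prime to $3$. In particular, $\bar q$ is irreducible over $\kappa_w$.

In the basis $1,t,t^2$, the forms $f_L$ and $g_L$ have coefficients in $\mathfrak{o}$. Modulo $\pi$, both reduce to the norm form of $\kappa[t]/(\bar q)$, which has no nontrivial zero over $\kappa_w$. Hence, for nonzero vectors $x,y\in F^3$, we have
$$w(f_L(x))=3\min_iw(x_i)\qquad\text{and}\qquad w(\pi g_L(y))=w(\pi)+3\min_iw(y_i).$$
These values are finite and distinct modulo $3$. So $f_L(x)+\pi g_L(y)=0$ has no nonzero solution in $F^6$, and every closed point of $Y'$ has degree divisible by $3$.

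By the Lang--Nishimura lemma, a rational map from $Y\times\p^n$ to $Y'$ would give a $k$-point of $Y'$. So no such map exists for any $n\geq0$, which proves the last assertion. \qed

\begin{ex}
\label{ex_Q}
Take $k=\Q$, $L=\Q[t]/(t^3-7)$, $s=1/6$ and $b=2$. Here $L_0\cong\Q[t]/(t^3-1)$. For $z=z_0+z_1t+z_2t^2$ in $\Q[t]/(t^3-a)$, set $\Sigma:=z_0^3+az_1^3+a^2z_2^3$. Then
$$\Nm(z)=\Sigma-3a\,z_0z_1z_2,\qquad\Tr(z)=3z_0,\qquad\Tr(z^3)=3\Sigma+18a\,z_0z_1z_2.$$
After replacing $x_0$ by $2x_0$, the cubics of Theorem \ref{thm_family} become those in \eqref{eq_Q}. The equation of $Y'$ reads $A_0+A_1+A_2=42x_0x_1x_2$, where
$$A_0=3(3x_0^3+y_0^3),\qquad A_1=7(x_1^3+3y_1^3),\qquad A_2=49(x_2^3+3y_2^3).$$

Let $F/\Q_7$ be an extension of degree prime to $3$, with normalized valuation $w$. Then $3\nmid w(7)$, and $3$ is not a cube in the residue field. Hence
$$w(A_i)=i\,w(7)+3\min\{w(x_i),w(y_i)\}.$$
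For a nonzero vector $(x,y)$, the finite values among the $w(A_i)$ are distinct, so $w(A_0+A_1+A_2)=\min_iw(A_i)<\infty$. On the other hand,
$$w(42x_0x_1x_2)\geq\tfrac13\big(w(A_0)+w(A_1)+w(A_2)\big)>\min_iw(A_i).$$
Thus $Y'(F)=\emptyset$. So $Y'$ has index $3$ over $\Q_7$, and hence over $\Q$.
\end{ex}

\begin{rmk}
The index of a smooth projective variety $Z$ generates the image of the pairing $\mathrm{CH}^0(Z)\otimes\mathrm{CH}_0(Z)\to\Z$, so it depends only on the integral Chow motive of $Z$. Therefore the cubic fourfolds of Theorem \ref{thm_main} have non-isomorphic integral Chow motives, and the result of Fu and Vial recalled in the introduction fails with integral coefficients.
\end{rmk}

\subsection{Proof of Proposition \ref{prop_index}}

Let $h$ be the hyperplane class. Since $h^4=3$, the index of $Y$ is $1$ or $3$. Let $E\in\A_Y$ have rank $r$ and first Chern class $nh$, and set $a_i:=\ch_i(E)\cdot h^{4-i}$. The Todd class of $Y$ is
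$$1+\tfrac32h+\tfrac54h^2+\tfrac34h^3+\tfrac13h^4.$$
By Riemann--Roch, the conditions $\chi(E)=\chi(E(-1))=\chi(E(-2))=0$ become
$$r+\tfrac94n+\tfrac54a_2+\tfrac32a_3+a_4=0\qquad\text{and}\qquad\pm\big(\tfrac14n+\tfrac12a_3\big)+\tfrac14a_2+a_4=0.$$
They give $a_3=-n/2$, $a_4=-a_2/4$ and $a_2=-r-3n/2$. Applying Riemann--Roch again, we find
\begin{align*}
\chi(E,E)&=r^2+\tfrac54(2ra_2-3n^2)+2ra_4-2na_3+\ch_2(E)^2\\
&=\ch_2(E)^2-r^2-3rn-\tfrac{11}{4}n^2.
\end{align*}

The class $z:=2\ch_2(E)=c_1(E)^2-2c_2(E)$ is an integral cycle defined over $k$. The formulas above give
$$z\cdot h^2=-2r-3n,\qquad z^2=4\chi(E,E)+4r^2+12rn+11n^2.$$
Suppose that $Y$ has index $3$. Then both numbers are divisible by $3$. The first gives $3\mid r$, and then the second gives $\chi(E,E)\equiv n^2\pmod3$. In particular, $\chi(E,E)\not\equiv2\pmod 3$. This proves the first statement. The second follows because $\chi(\OO_X,\OO_X)=2$ for a K3 surface $X$. \qed

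\end{document}
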